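# Long Time Tails of a Charged Quantum Brownian Particle in an Anharmonic Trap and a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete long time expansion of the equilibrium correlations of a charged quantum Brownian particle in a magnetic field and an anharmonic trap. The error bounds are uniform down to zero temperature. The bath is of Ohmic or Drude type, and the anharmonicity is kept to all orders under either of two explicit conditions, one of which allows traps with many minima. Every coefficient is fixed by the exact linear and nonlinear susceptibilities. We also prove a finite temperature Shiba relation, which gives the real time tail from a single Matsubara value of the susceptibility. In contrast to the harmonic case, the leading amplitude depends on the magnetic field.

## I. Introduction

At zero temperature the position correlation of a damped quantum oscillator decays as $t^{-2}$. At low temperature this power law ends near the thermal time [1,2]. Bhattacharjee, Satpathi and Sinha [3] calculated these tails for a charged harmonic oscillator in a magnetic field, with Ohmic and Drude baths. Later work treated momentum coupling [4] and two coupled oscillators [5]. These calculations use the closed form of the response function of a linear equation.

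Less is established for nonlinear motion. Jung, Ingold and Grabert [2] drew general conclusions for nonlinear systems. Extracting a tail from the fluctuation-dissipation theorem, however, requires regularity of a susceptibility that is no longer known. For the dissipative two-state system, the Shiba relation ties the $t^{-2}$ amplitude to the static susceptibility [6,7]. Horner [8] expressed its low frequency properties through nonlinear susceptibilities, and Goldstein et al. [9] obtained Shiba relations from the smallness of inelastic scattering. These arguments do not bound the real time remainder. Rigorous work on anharmonic oscillators, begun by Maassen [10–12], gives return to equilibrium and upper bounds on the decay. To our knowledge it has not identified the tail.

Here we determine the tail for an anharmonic trap. With $m$ the mass and $\gamma$ the damping rate, put

$$
\nu=\frac{2\pi k_BT}{\hbar},\qquad \phi(t)=\frac{(\nu/2)^2}{\sinh^2(\nu t/2)},\qquad \epsilon=\nu+\frac1t,\qquad \alpha=\frac{\hbar m\gamma}{\pi}. \tag{1}
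$$

At $T=0$, $\phi=t^{-2}$. The first term of our expansion for the position correlation matrix is

$$
C(t)=-\alpha\,\chi_0^2\,\phi(t)+O(\epsilon\phi+e^{-\kappa t}). \tag{2}
$$

Here $\chi_0$ is the exact static susceptibility, which we show is positive definite, and $\kappa$ is an explicit relaxation rate independent of $T$. We obtain all further terms, also for nonlinear functions of position.

Section II constructs the stationary solution and relates correlations to response functions. Section III derives the tails. Section IV discusses the results, and Sec. V concludes.

## II. Quantum Langevin Equation: Nonlinear Response and Correlation Functions

### A. The model

For $r\in\mathbb R^d$ consider

$$
m\ddot r+\int_{-\infty}^t\mu(t-t')\dot r(t')\,dt'+\mathsf Kr-\mathsf B\dot r+\nabla U(r)=F(t)+f(t). \tag{3}
$$

The matrix $\mathsf K$ is symmetric and positive definite. The matrix $\mathsf B$ is antisymmetric and represents the Lorentz force, $\mathsf Bv=(q/c)\,v\times\vec B$. The force $F$ is the Gaussian quantum noise of the bath, and $f$ is a classical probe. The Drude kernel is $\mu(t)=(m\gamma/\tau)e^{-t/\tau}$ with $\gamma>0$. Setting $\tau=0$ in the formulas below gives the Ohmic bath.

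Hats denote Laplace transforms. The retarded Green function of the linear part is given by

$$
\hat G(z)=\Big[mz^2+\frac{m\gamma z}{1+\tau z}+\mathsf K-z\mathsf B\Big]^{-1}. \tag{4}
$$

For $z\ne0$ with $\mathrm{Re}\,z\ge0$, the number $v^\dagger\hat G^{-1}v/z$ has positive real part for every $v\neq0$. Thus all poles lie in $\mathrm{Re}\,z<0$. It follows that $G(t)$ vanishes for $t\le0$ and is a finite sum of polynomials times decaying exponentials for $t>0$.

The harmonic solution $X=G*F$ is Gaussian, with covariance

$$
W^0(t)=\langle X(t)X(0)^{\mathsf T}\rangle=\alpha\int d\omega\,\omega\,\Theta(\omega)\hat M(-i\omega)e^{-i\omega t},\qquad
\hat M(z)=\frac{\hat G(z)\hat G(-z)^{\mathsf T}}{1-\tau^2z^2}. \tag{5}
$$

Here $\Theta(\omega)=(1-e^{-2\pi\omega/\nu})^{-1}$, which becomes the step function at $T=0$. Equation (4) gives

$$
\hat G(z)-\hat G(-z)^{\mathsf T}+2m\gamma z\,\hat M(z)=0, \tag{6}
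$$

and hence

$$
[X_a(t),X_b(s)]=-i\hbar\,G_{ab}(t-s)\qquad(t\ge s). \tag{7}
$$

We take a real anharmonic potential

$$
U(r)=\int e^{ik\cdot r}\lambda(dk),\qquad L_p=\int|k|^p\,|\lambda|(dk)<\infty\quad(p=0,1,2,\dots). \tag{8}
$$

This class includes optical lattices and Gaussian wells. Let $\kappa>0$ be smaller than $1/\tau$ and than the slowest decay rate of $G$. With $|G|$ the matrix operator norm, we assume **one** of the following conditions:

$$
L_2\int_0^\infty|G(s)|\,e^{\kappa s}ds<1; \tag{I}
$$

$$
\lambda\text{ is supported in }|k|\le k_*,\quad\text{and}\quad L_0\int_0^\infty\min\Big\{\frac2\hbar,\;k_*^2|G(s)|\Big\}e^{\kappa s}ds<\frac1e. \tag{II}
$$

Examples are given in Sec. IV. Since the inequalities are strict, we can fix $\kappa<\kappa_1<\kappa_2$ such that $\kappa_2$ meets the same requirements.

An *observable* $A$ is a coordinate $r_a$, or a function of the form (8) with its own measure $\lambda_A$. Under (II), $\lambda_A$ must also have compact support. We take $A$ real; complex observables follow by linearity.

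We fix a unit of time and an arbitrary upper limit for $T$. The symbols $\lesssim$ and $O(\cdot)$ hide constants independent of $t$ and $T$, unless $T$ is said to be fixed.

### B. Stationary solution and response functions

Let $h(t)$ be a bounded continuous real vector function. A probe force corresponds to $h=G*f$. As in [10], we switch on $U$ at a time $t_0$:

$$
i\hbar\dot S=U(X(t)+h(t))\,S,\qquad S(t_0)=1,\qquad r_h(t)=S(t)^\dagger[X(t)+h(t)]S(t).
$$

Differentiating $S(u)^\dagger X(t)S(u)$ in $u$ and using (7) gives the integral form of (3):

$$
r_h=X+h+Y,\qquad Y(t)=-\int_{t_0}^tG(t-u)\,\nabla U(r_h(u))\,du. \tag{9}
$$

We now prove three facts about $A_h(t)=A(r_h(t))$.

1. It converges in operator norm as $t_0\to-\infty$. For a coordinate, this refers to the bounded part $Y$.
2. The limit is infinitely differentiable in $h$, in the supremum norm.
3. Its derivatives at $h=0$ have the form

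$$
D^nA(t)[h_1,\dots,h_n]=\int\rho(d\zeta)\,O_t(\zeta)\prod_{j=1}^n\mathbf e_j(\zeta)\cdot h_j(t-s_j(\zeta)),\qquad
\int e^{\kappa_2\max_js_j}\,d\rho\lesssim1. \tag{10}
$$

Here $\rho$ is a positive measure on a set of labels $\zeta$. The delays satisfy $s_j\ge0$, the real vectors satisfy $|\mathbf e_j|\le1$, and the operators satisfy $\|O_t\|\le1$. Operator integrals are taken in the strong sense. We call the last integral in (10) the *weight*. For vector-valued quantities we include one more real vector $\mathbf e_0(\zeta)$ of length at most one.

**Under condition (I).** Consider bounded, strongly continuous functions $Y(t)$ with self-adjoint components, normed by $\sup_t\sup_{|\mathbf e|=1}\|\mathbf e\cdot Y(t)\|$. Define $\nabla U(X+h+Y)$ by its Fourier integral. By Duhamel's formula, the $p$th derivative of $e^{ik\cdot r}$ in bounded directions $Y_1,\dots,Y_p$ is

$$
i^p\sum_{\pi}\int d\theta\;e^{i\theta_0k\cdot r}(k\cdot Y_{\pi(1)})e^{i\theta_1k\cdot r}\cdots(k\cdot Y_{\pi(p)})e^{i\theta_pk\cdot r}. \tag{11}
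$$

The sum runs over permutations. The integral runs over the simplex $\theta_j\ge0$, $\sum\theta_j=1$, of volume $1/p!$. The norm of (11) is therefore at most $|k|^p\prod_j\|Y_j\|$.

The integral in (9) is thus a smooth function of $(Y,h)$. By (I) it is a contraction in $Y$, also for $t_0=-\infty$. Its unique fixed point is smooth in $h$ by the implicit function theorem.

The distance $\delta(t)$ between the solutions for finite and infinite $t_0$ obeys

$$
\delta(t)\le \mathrm{const}\cdot e^{-\kappa_2(t-t_0)}+L_2\int_{t_0}^t|G(t-u)|\,\delta(u)\,du .
$$

Condition (I) then gives $\delta(t)\lesssim e^{-\kappa_2(t-t_0)}$. This proves facts 1 and 2.

For fact 3, differentiate (9) $n$ times at $h=0$, with $t_0=-\infty$. This gives $(1-\mathcal L)D^nr=\mathcal S_n$, where

$$
(\mathcal LV)(t)=\int_0^\infty\! du\int\!\lambda(dk)\,G(u)k\int_0^1\! d\theta\;e^{i\theta k\cdot r(t-u)}\,[k\cdot V(t-u)]\,e^{i(1-\theta)k\cdot r(t-u)} .
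$$

The operator $\mathcal L$ preserves the form (10), adding $u$ to every delay. It multiplies the weight by at most $L_2\int|G|e^{\kappa_2u}du<1$. So its Neumann series preserves finiteness of the weight.

The first source is $\mathcal S_1=h_1(t)$. For $n\ge2$, the chain rule writes $\mathcal S_n$ as a finite sum of terms (11) with $p\ge2$, containing only lower derivatives of $r$ and integrated against $-iG(u)k\,\lambda(dk)\,du$. Weights are submultiplicative under products, and all $L_p$ are finite. Induction gives (10) for $r$. One more use of (11) gives it for $A$.

**Under condition (II).** Expand $S^\dagger AS$ in nested commutators and evaluate them with (7). With $s_0=0$,

$$
\begin{aligned}
A_h(t)=\sum_{p\ge0}&\int\lambda_A(dk_0)\prod_{j=1}^p\lambda(dk_j)\int_{0\le s_1\le\dots\le s_p\le t-t_0}ds\\
&\times\prod_{j=1}^p\frac2\hbar\sin\Big(\frac\hbar2\sum_{i=0}^{j-1}k_i\cdot G(s_j-s_i)k_j\Big)\;
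\exp\Big(i\sum_{j=0}^pk_j\cdot[X+h](t-s_j)\Big).
\end{aligned}\tag{12}
$$

We use a special case of Theorem 1 of Maassen and Botvich [11]. If $w,w_0\ge0$ are integrable and $\int_0^\infty w\le1/e$, then

$$
\sum_{p\ge0}\int_{0\le s_1\le\dots\le s_p}ds\prod_{j=1}^p\Big[w_0(s_j)+\sum_{i=1}^{j-1}w(s_j-s_i)\Big]<\infty. \tag{13}
$$

In place of the bound $|\sin x|\le|x|$ used there, apply $|\sin\sum_i x_i|\le\sum_i\min(1,|x_i|)$. Take

$$
w(s)=b\,e^{\kappa_2s}L_0\min\{2/\hbar,\;k_*^2|G(s)|\},
$$

with $b>1$ close enough to 1 that $\int w\le1/e$. Define $w_0$ in the same way, with one factor $k_*$ replaced by the support radius of $\lambda_A$.

Each monomial in (13) links every $j$ to an earlier index. Following the links from $p$ back to $0$ shows that their total length is at least $s_p$. Hence (12) converges absolutely for $t_0=-\infty$, even with an extra factor $b^pe^{\kappa_2s_p}$.

Taking $n$ derivatives in $h$ produces $(p+1)^n$ terms of the form (10) with bounded coefficients, and $b^p$ absorbs their number. This proves the three facts for bounded observables. They follow for $r$ from (9).

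**Response functions.** From now on $t_0=-\infty$, so the solution at $h=0$ is stationary. The expectation of (10) defines a real tensor-valued measure $R_A^{(n)}(ds)$ in the delays. Substituting $h=G*f$ gives the exact $n$th order susceptibility

$$
\hat\chi^{(n)}_{A;b_1\dots b_n}(z_1,\dots,z_n)=\sum_{a_1,\dots,a_n}\hat R^{(n)}_{A;a_1\dots a_n}(z_1,\dots,z_n)\prod_j\hat G_{a_jb_j}(z_j). \tag{14}
$$

It is analytic and bounded for $\sum_j|\mathrm{Re}\,z_j|<\kappa_2$, including at $T=0$. Its value at the origin is the static susceptibility $\partial^n\langle A\rangle/\partial f_{b_1}\cdots\partial f_{b_n}$ at temperature $T$.

### C. Correlation functions

We expand in the number of bath quanta, as in the expansion of an interacting field in incoming fields [13]. The remainder is controlled by a Fock space version of the Gaussian covariance expansion of [14].

At every temperature, the Gaussian state can be represented by a Fock vacuum $\Omega$ [15], with

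$$
X_a(t)=\mathsf a(g_a(t))+\mathsf a^\dagger(g_a(t)),\qquad \langle g_a(t),g_b(s)\rangle=W^0_{ab}(t-s).
$$

For a one-particle vector $\xi$ and $\beta\in\mathbb C$, let $\mathcal D=\exp[\beta\mathsf a^\dagger(\xi)-\bar\beta\mathsf a(\xi)]$. Conjugation by $\mathcal D$ shifts $X$ by $h=\bar\beta h_\xi+\beta\bar h_\xi$, where $h_\xi(s)=\langle\xi,g(s)\rangle$. Thus $\mathcal D^\dagger A(t)\mathcal D=A_h(t)$, first for finite $t_0$ and then in the limit.

Take the matrix element between a finite-particle vector $\Psi$ and $\Omega$, and apply $\partial_{\bar\beta}^n$ at $\beta=0$. With (10) extended complex-linearly, this gives

$$
\langle\mathsf a^\dagger(\xi)^n\Psi,A(t)\Omega\rangle=\langle\xi^{\otimes n}\otimes\Psi,V^{(n)}_A(t)\rangle,\qquad
V_A^{(n)}(t)=\int d\rho\,\bigotimes_{j=1}^n\mathbf e_j\cdot g(t-s_j)\otimes O_t\Omega. \tag{15}
$$

The vector $V_A^{(n)}$ is symmetric in its first $n$ factors, because $D^nA$ is symmetric. Let $\psi_l$ be the $l$-particle component of $A(t)\Omega$. By (15), the component of $V_A^{(n)}$ with $l$ particles in its last factor is $\sqrt{(n+l)!/l!}\;\psi_{n+l}$.

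Let $\psi_l'$ be the components of $A'(0)\Omega$ for a second observable $A'$, and set $\Phi(\theta)=\sum_l\theta^l\langle\psi_l,\psi'_l\rangle$. Then $\Phi(1)=\langle A(t)A'(0)\rangle$, and

$$
\Phi^{(n)}(\theta)=\big\langle V_A^{(n)}(t),\,(1\otimes\theta^{\mathcal N})V_{A'}^{(n)}(0)\big\rangle,
$$

where $\mathcal N$ is the number operator. Since $\|\theta^{\mathcal N}\|\le1$ on $[0,1]$, Taylor's formula gives

$$
W(t):=\langle A(t)A'(0)\rangle-\langle A\rangle\langle A'\rangle=\sum_{n=1}^{N-1}W_n(t)+\mathcal R_N(t), \tag{16}
$$

where, with repeated indices summed,

$$
\begin{aligned}
W_n(t)&=\frac1{n!}\iint R^{(n)}_{A;a_1\dots a_n}(ds)\,R^{(n)}_{A';b_1\dots b_n}(ds')\prod_{j=1}^nW^0_{a_jb_j}(t-s_j+s_j'),\\
|\mathcal R_N(t)|&\le\frac1{N!}\iint d\rho\,d\rho'\prod_{j=1}^N|W^0(t-s_j+s'_j)| .
\end{aligned}\tag{17}
$$

The measures $\rho,\rho'$ are those of (10) at order $N$. Each term $W_n$ contains $U$ to all orders. The symmetrized correlation function is $C=\mathrm{Re}\,W$.

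## III. An Anharmonically Bound Charged Particle in a Magnetic Field

### A. Long time expansion for the Ohmic and Drude models

**The harmonic covariance.** For $t>0$ and $\nu>0$ we have $\phi=\nu^2\sum_{l\ge1}le^{-l\nu t}$. Also, $\nu/(1-e^{-\nu t})$ lies between $\epsilon/2$ and $\epsilon$. Therefore

$$
\phi\ge\tfrac14\epsilon^2e^{-\nu t},\qquad|\phi^{(p)}|\le(p+1)!\,\epsilon^{p+2}e^{-\nu t}, \tag{18}
$$

and these bounds also hold at $\nu=0$.

Let $\phi_+$ be $\phi$ times a fixed smooth cutoff that vanishes for $t\le1/2$ and equals one for $t\ge1$. Write $y_+=\max(y,0)$. If $t-y\ge1/2$, then $\epsilon(t-y)\le(1+2y_+)\epsilon(t)$. So for $t\ge2$, real $y$ and any $0\le\bar\nu\le\nu$,

$$
|\phi_+^{(p)}(t-y)|\lesssim\epsilon^{p+2}e^{-\bar\nu t}\,(1+y_+)^{p+2}e^{\bar\nu y_+}. \tag{19}
$$

The standard transform $\int\omega\Theta(\omega)e^{-i\omega t}d\omega=-\phi(t-i0)$ turns (5) into $W^0=-\alpha M*\phi(\cdot-i0)$. On each half line, $M$ is a finite sum of polynomials times exponentials, decaying faster than $e^{-\kappa_2|t|}$.

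Split $\phi(t-i0)=\phi_+(t)+\phi_+(-t)+\sigma(t)$. The distribution $\sigma$ is supported in $[-1,1]$, and its Fourier transform is $O(1+|\omega|)$. Then

$$
W^0=-\alpha M*\phi_++E,\qquad E=-\alpha M*[\phi_+(-\,\cdot)+\sigma]. \tag{20}
$$

The Fourier transform of $E$ is $O((1+|\omega|)^{-3})$. Thus $E$ is bounded and $\dot E,\ddot E\in L^2$, uniformly in $T$. For $t\ge2$ the convolution samples $M$ only on $[t-1,\infty)$, so $E$ and its derivatives are $O(e^{-\kappa_2t})$ there.

If also $\bar\nu\le\kappa_1$, then $W^0(t-y)$ obeys the bound (19) with $p=0$. For the first term in (20), integrate (19) against $|M|$. For the second, use $|E(t-y)|\lesssim e^{-\kappa_2(t-y)_+}$, $t\le(t-y)_++y_+$ and $t^{-2}\le\epsilon^2$.

**The remainder.** Choose $\bar\nu=\min(\nu,\kappa_1/N)$ and put $\bar s=\max_js_j$. Equations (10), (17) and (18) give

$$
|\mathcal R_N|\lesssim\epsilon^{2N}e^{-N\bar\nu t}\int(1+\bar s)^{2N}e^{\kappa_1\bar s}d\rho\lesssim\phi^N+e^{-\kappa t}.
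$$

The same estimate shows that $W_n=O(e^{-\kappa t})$ when $n\nu>\kappa_1$. By (18), so is every product of $n$ derivatives of $\phi$. It remains to treat $n\nu\le\kappa_1$.

**The $n$th term.** Drop $E$ from each factor $W^0$ in $W_n$. All factors are bounded, so the error is $\lesssim\int e^{-\kappa_2(t-\bar s)}d\rho\lesssim e^{-\kappa t}$. This leaves

$$
W_n(t)=\frac{(-\alpha)^n}{n!}\int m_n(dy)\prod_{j=1}^n\phi_+(t-y_j)+O(e^{-\kappa t}). \tag{21}
$$

Here $y_j=s_j-s_j'+v_j$, and $m_n$ is the image under this map of the measure $R_A^{(n)}(ds)R_{A'}^{(n)}(ds')\prod_jM(v_j)dv_j$, with indices contracted as in (17). By (5) and (14), its Laplace transform is

$$
Q_n(z)=\int e^{-z\cdot y}m_n(dy)=\frac{\sum_{b_1,\dots,b_n}\hat\chi^{(n)}_{A;b_1\dots b_n}(z)\,\hat\chi^{(n)}_{A';b_1\dots b_n}(-z)}{\prod_j(1-\tau^2z_j^2)}. \tag{22}
$$

We have $\nu\sum_j|y_j|\le\kappa_1(\bar s+\bar s'+\sum_j|v_j|)$. Hence any polynomial in $y$ times $e^{\nu\sum|y_j|}$ is integrable against $|m_n|$, uniformly in $T$. Expand the product in (21) in powers of $y$, and bound the Taylor remainder by (19) with $\bar\nu=\nu$. This proves the main result.

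**Result 1 (complete tail).** *Assume (I) or (II). For any observables $A,A'$ and integers $N,P\ge1$, uniformly in $t\ge2$ and in $T$ down to $T=0$,*

$$
\begin{aligned}
W(t)&=\sum_{n=1}^{N-1}W_n(t)+O(\phi^N+e^{-\kappa t}),\\
W_n(t)&=\frac{(-\alpha)^n}{n!}\Big[Q_n^{<P}(\partial_{t_1},\dots,\partial_{t_n})\prod_{j=1}^n\phi(t_j)\Big]_{t_j=t}+O(\epsilon^P\phi^n+e^{-\kappa t}).
\end{aligned}\tag{23}
$$

*Here $Q_n^{<P}$ is the Taylor polynomial of (22) of total degree less than $P$. The explicit terms are real, so the same expansion holds for $C$.*

**Fixed positive temperature.** The derivatives in (23) can then be summed. For all real $u_1,\dots,u_n$,

$$
\prod_j\phi_+(u_j)=\nu^{2n}\sum_{l_j\ge1,\ \nu\sum l_j<\kappa}\ \prod_jl_je^{-l_j\nu u_j}+O(e^{-\kappa\min_ju_j}).
$$

For $\min u_j\ge1$ this follows from the series for $\phi$. Otherwise every term on both sides is itself $O(e^{-\kappa\min u_j})$. Insert this in (21), use $\max y_j\le\bar s+\sum|v_j|$, and take $N\nu>\kappa_1$. At fixed $T>0$ we obtain

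$$
\begin{aligned}
W(t)&=\sum_{1\le l<\kappa/\nu}c_l\,e^{-l\nu t}+O(e^{-\kappa t}),\\
c_l&=\sum_{n=1}^l\frac{(-\alpha\nu^2)^n}{n!}\sum_{l_1+\dots+l_n=l}l_1\cdots l_n\,Q_n(-l_1\nu,\dots,-l_n\nu).
\end{aligned}\tag{24}
$$

Thus the $l$th amplitude involves susceptibilities of order at most $l$.

### B. An exact relation at the first Matsubara frequency

Take $A=r_a$ and $A'=r_b$, so that $W$ and $\hat\chi=\hat\chi^{(1)}$ are matrices. We first verify the Kubo formula.

For finite $t_0<0$, let $\mathcal V=e^{ip\cdot r(0)/\hbar}=S(0)^\dagger e^{ip\cdot X(0)/\hbar}S(0)$. By (7), the middle factor shifts $X(u)$ by $G(u)p$ for $u\ge0$. Hence $r(t)\mathcal V=\mathcal Vr_h(t)$ for $t\ge0$, with $h(u)=G(u)p$. Take the expectation, let $t_0\to-\infty$ and differentiate at $p=0$. This gives

$$
\chi_{ab}(t)=\frac i\hbar\langle[r_a(t),r_b(0)]\rangle\qquad(t\ge0).
$$

The operator $Y(0)$ lies in the von Neumann algebra generated by $X$, and $r(t)$ is the time translate of $r(0)$. The state (5) is a thermal (KMS) state on that algebra, or a ground state at $T=0$ [15]. By (23), $W$ is integrable. Its transform $\tilde W(\omega)=\int e^{i\omega t}W\,dt$ therefore obeys the fluctuation-dissipation theorem

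$$
\tilde W(\omega)=-i\hbar\,\Theta(\omega)\,[\hat\chi(-i\omega)-\hat\chi(i\omega)^{\mathsf T}]. \tag{25}
$$

On the other hand, (5) and (17) give $\tilde W_1=2\hbar m\gamma\,\omega\,\Theta(\omega)Q_1(-i\omega)$. Subtracting,

$$
\tilde W-\tilde W_1=-i\hbar\,\Theta(\omega)\Delta(-i\omega),\qquad
\Delta(z)=\hat\chi(z)-\hat\chi(-z)^{\mathsf T}+\frac{2m\gamma z}{1-\tau^2z^2}\,\hat\chi(z)\hat\chi(-z)^{\mathsf T}. \tag{26}
$$

For a harmonic trap $\Delta$ vanishes identically, by (6). In general, (23) gives $W-W_1=O(\phi^2+e^{-\kappa|t|})$ at large $|t|$; negative times follow by Hermitian conjugation.

- If $T>0$, then $\tilde W-\tilde W_1$ is analytic for $|\mathrm{Im}\,\omega|<\min(2\nu,\kappa)$. So $\Delta$ must cancel every pole of $\Theta$ in this strip.
- If $T=0$, then $W-W_1=O(t^{-4})$. Its transform is twice continuously differentiable and vanishes for $\omega<0$.

**Result 2 (Shiba relation at finite temperature).** *At every temperature $\Delta(0)=0$. For $0<\nu<\kappa$, $\Delta(\pm\nu)=0$ exactly. At $T=0$, $\Delta(z)=O(z^3)$.*

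Write $\hat\chi(z)=\chi_0+\chi_1z+\chi_2z^2+\cdots$. Result 2 shows that $\chi_0$ is symmetric. At $T=0$ it gives the matrix Shiba relation $\chi_1+\chi_1^{\mathsf T}=-2m\gamma\chi_0^2$. The zeros at $\pm\nu$ are an exact counterpart of the first-Matsubara-frequency rule for Fermi liquids [16].

The matrix $\chi_0$ is also positive definite. For a real unit vector $\mathbf e$ and $z\ge0$, the Kramers-Kronig relation reads

$$
\mathbf e\cdot\hat\chi(z)\mathbf e=\frac2\pi\int_0^\infty\frac{\omega\,\mathrm{Im}[\mathbf e\cdot\hat\chi(-i\omega)\mathbf e]}{\omega^2+z^2}\,d\omega .
$$

The integrand is nonnegative by (25), so this function decreases with $z$. Equation (9) gives $\hat\chi=(1-\hat G\hat R^{(1)}_{\nabla U})\hat G$. Hence $mz^2\hat\chi(z)\to1$ as $z\to+\infty$, uniformly in $T$. It follows that $\chi_0$ has a positive lower bound independent of $T$, and that $\hat\chi(z)$ is invertible for $z\ge0$.

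### C. Long time tails in the position correlation functions

Expanding (22) in (23) gives

$$
\begin{aligned}
C(t)={}&-\alpha\Big[\chi_0^2\,\phi+(\chi_1\chi_0-\chi_0\chi_1^{\mathsf T})\,\dot\phi+(\chi_2\chi_0+\chi_0\chi_2^{\mathsf T}-\chi_1\chi_1^{\mathsf T}+\tau^2\chi_0^2)\,\ddot\phi\Big]\\
&+\frac{\alpha^2}2\,\Xi\,\phi^2+O(\epsilon^3\phi+e^{-\kappa t}),\qquad
\Xi_{ab}=\sum_{i,j}\frac{\partial^2\langle r_a\rangle}{\partial f_i\partial f_j}\frac{\partial^2\langle r_b\rangle}{\partial f_i\partial f_j}.
\end{aligned}\tag{27}
$$

This proves (2). The term $\Xi$ comes from two bath quanta and vanishes in a harmonic trap.

For $0<\nu<\kappa$, put $\Gamma=2m\gamma\nu/(1-\tau^2\nu^2)$ and $\mathcal G=\hat\chi(\nu)^{\mathsf T}$. The relation $\Delta(-\nu)=0$ reads $\hat\chi(-\nu)(1-\Gamma\mathcal G)=\mathcal G$. Since $\mathcal G$ is invertible, so is $1-\Gamma\mathcal G$. At fixed $T$, Eq. (24) now gives

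$$
C(t)=-k_BT\,\Gamma\,\mathcal G^2(1-\Gamma\mathcal G)^{-1}e^{-\nu t}+O\big(e^{-\min(2\nu,\kappa)t}\big). \tag{28}
$$

The amplitude is a nonsingular matrix, so the decay rate of the matrix $C$ is exactly $\nu$.

Now consider planar motion in a perpendicular field, with a trap invariant under quarter turns. Then $\hat\chi$ commutes with these turns. Thus $\chi_0$ is a scalar, and $\chi_1$ has off-diagonal entries $\chi_H=(\chi_1)_{xy}=-(\chi_1)_{yx}$. The symmetric matrices in (27) are scalars too, so the transverse correlation is

$$
C_{xy}(t)=-2\alpha\chi_0\chi_H\,\dot\phi+O(\epsilon^3\phi+e^{-\kappa t}). \tag{29}
$$

For $U=0$ and $\mathsf K=m\omega_0^2$, one has $\chi_H=\omega_c/(m\omega_0^4)$, where $\omega_c$ is the cyclotron frequency.

### D. Long time tails in the position-velocity and velocity correlation functions

These functions are $\dot C$ and $-\ddot C$. We show that, for coordinates, (23) can be differentiated $j=1,2$ times term by term. The errors $\phi^N$ and $\epsilon^P\phi^n$ then gain a factor $\epsilon^j$.

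The components of $r\Omega$ with two or more quanta equal those of $Y\Omega$. Both $Y$ and $\dot Y=-\dot G*\nabla U(r)$ satisfy (10) and (15), so Result 1 applies to them. By stationarity, one time derivative replaces the pair $(Y,Y)$ by $(\dot Y,Y)$, and two give minus the pair $(\dot Y,\dot Y)$.

Since $G(0)=0$, these replacements multiply $Q_n$ by $(z_1+\dots+z_n)^j$. This is term by term differentiation. Using (23) with $N+1$ and $P+j$ gives the stated errors.

For $n=1$, the measure $R^{(1)}_r$ is $\delta(s)$ plus a function of size $O(e^{-\kappa_2s})$. The contribution of $E$ to $W_1^{(j)}$ is therefore $E^{(j)}$ plus convolutions of $E^{(j)}$ with functions of size $O(e^{-\kappa_2|s|})$. By the properties listed after (20), this is $O(e^{-\kappa t})$. The integral in (21) can be differentiated directly and expanded using (19). In particular,

$$
\dot C=-\alpha\chi_0^2\,\dot\phi+O(\epsilon^2\phi+e^{-\kappa t}),\qquad
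-\ddot C=\alpha\chi_0^2\,\ddot\phi+O(\epsilon^3\phi+e^{-\kappa t}). \tag{30}
$$

### E. Long time tails in the multipole correlation functions

Let the planar trap be rotationally symmetric. Suppose that $A$ acquires the factor $e^{i\ell\theta}$ under a rotation by $\theta$, with $\ell\ge0$. An example is $J_\ell(k|r|)e^{i\ell\arg r}$.

Rotations preserve (5) and (9), so the tensor $\hat\chi_A^{(n)}$ has angular momentum $\ell$. A planar tensor of rank $n$ contains only the values $n,n-2,\dots,-n$. Hence $W_n=0$ unless $n\ge\ell$ and $n-\ell$ is even. For $A'=\bar A$ and $\ell\ge1$, Eq. (23) gives

$$
W(t)=\frac{(-\alpha)^\ell}{\ell!}\,|\hat\chi_A^{(\ell)}(0)|^2\,\phi^\ell+O(\epsilon\phi^\ell+e^{-\kappa t}), \tag{31}
$$

where the squared modulus is summed over components. For $\ell=0$ the expansion starts at $n=2$.

**Table I.** Leading terms for both baths. The first four rows assume quarter-turn symmetry and the last two assume rotational symmetry. We write $S_n=|\hat\chi_A^{(n)}(0)|^2/n!$.

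| Correlation | Leading term at low $T$ | At $T=0$ |
|---|---|---|
| $C_x$ | $-\alpha\chi_0^2\phi$ | $-\alpha\chi_0^2\,t^{-2}$ |
| $C_{xv_x}=\dot C_x$ | $-\alpha\chi_0^2\dot\phi$ | $2\alpha\chi_0^2\,t^{-3}$ |
| $C_{v_x}=-\ddot C_x$ | $\alpha\chi_0^2\ddot\phi$ | $6\alpha\chi_0^2\,t^{-4}$ |
| $C_{xy}$ | $-2\alpha\chi_0\chi_H\dot\phi$ | $4\alpha\chi_0\chi_H\,t^{-3}$ |
| Radial observable | $\alpha^2S_2\phi^2$ | $\alpha^2S_2\,t^{-4}$ |
| Multipole $\ell\ge1$ | $(-\alpha)^\ell S_\ell\phi^\ell$ | $(-\alpha)^\ell S_\ell\,t^{-2\ell}$ |

## IV. Results and Discussion

In the examples below the motion is planar and $\mathsf K=m\omega_0^2$.

**Traps covered by (I).** For the Ohmic bath, let $-b_1$ and $-b_2$ be the real parts of the roots of $z^2+(\gamma-i\omega_c)z+\omega_0^2$. Then $m|G|$ is bounded by the convolution of $e^{-b_1t}$ and $e^{-b_2t}$. So (I) holds whenever

$$
\kappa<\min(b_1,b_2),\qquad L_2<m(b_1-\kappa)(b_2-\kappa).
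$$

For $\omega_c=0$ and $\gamma\ge2\omega_0$ we have $b_1b_2=m^{-1}\mathsf K=\omega_0^2$. With $U=U_0\cos kx$, a suitable $\kappa$ then exists whenever $|U_0|k^2<m\omega_0^2$. This is the entire range in which the trap is uniformly convex. The Dyson series criterion of [11] covers the fraction $1/e$ of this range.

**Traps covered by (II).** If $|G(t)|\le G_0e^{-b_0t}$, the same cosine satisfies (II) for some $\kappa>0$ when

$$
|U_0|<\frac{\hbar b_0}{2e\,[1+\max\{0,\ln(\hbar k^2G_0/2)\}]}.
$$

The allowed depth falls only logarithmically with $k$. Thus the curvature $|U_0|k^2$ and the number of shallow local minima can be arbitrarily large. The estimate used in [11] excludes nonconvex traps.

**The harmonic limit.** For $U=0$ and $T=0$, Eq. (27) gives

$$
C_x=-\frac{\hbar\gamma}{\pi m\omega_0^4\,t^2}+\frac{6\hbar\gamma}{\pi m\omega_0^8\,t^4}\big(2\omega_0^2+3\omega_c^2-\gamma^2-2\omega_0^2\gamma\tau-\omega_0^4\tau^2\big)+O(t^{-5}).
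$$

At $\tau=0$ this agrees with [3]. The two terms containing $\tau$ have signs opposite to those printed there. Our signs follow from $\gamma z/(1+\tau z)=\gamma z-\gamma\tau z^2+\cdots$ in (4) and from the denominator of (22).

**Field dependence of the leading tail.** In a harmonic trap the field first enters $C_x$ at order $t^{-4}$. With anharmonicity it enters at order $t^{-2}$.

To see this, take $U=-U_0(\cos kx+\cos ky)$ at $T=0$. In (9), $Y$ and its derivative in $h$ are $O(U_0)$ in norm. A Gaussian average then gives

$$
\chi_0=\frac1{m\omega_0^2}\Big[1-\frac{U_0k^2}{m\omega_0^2}e^{-k^2\langle X_x^2\rangle/2}+O(U_0^2)\Big],\qquad
\langle X_x^2\rangle=\frac{\hbar}{\pi m}\int_0^\infty\frac{D(z)\,dz}{D(z)^2+\omega_c^2z^2},
$$

where $D(z)=\omega_0^2+z^2+\gamma z/(1+\tau z)$. The second formula follows from (5) and (6) by rotating the frequency contour. The variance decreases strictly with $|\omega_c|$. So any two different field strengths give different $t^{-2}$ amplitudes for all sufficiently small $U_0\ne0$.

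**Real time tails from imaginary time data.** The matrix $\hat\chi(\nu)$ is the equilibrium susceptibility at the first Matsubara frequency. Equation (28) converts this one value into the exact amplitude of the real time tail. No numerical analytic continuation is needed.

## V. Conclusion

We have extended the long time tails of the trapped charged particle in [3] to anharmonic traps and nonlinear observables, with all terms and with bounded errors. The single function $\phi(t)$ governs the crossover from algebraic to exponential decay for every trap satisfying (I) or (II). Processes with $n$ bath quanta contribute at order $\phi^n$, with coefficients given by the exact $n$th order susceptibilities. The same structure yields the exact relation $\Delta(\pm\nu)=0$.

The series (23) is asymptotic, and we do not claim that it converges. The proof does not cover the unconfined particle, unbounded anharmonic terms such as $x^4$, or deep double wells. Some restriction on the trap is to be expected, since a deep symmetric double well with strong Ohmic damping is known to localize at zero temperature [17].
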